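\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\lemp}{\ell_{\mathrm{emp}}}

\title{\textbf{Slope heuristics and $V$-fold model selection\\
in heteroscedastic regression:\\ a short proof from the normal equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
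\maketitle

\begin{abstract}
Navarro and Saumard obtained sharp oracle inequalities for the slope heuristics,
$V$-fold cross-validation and $V$-fold penalization in bounded heteroscedastic
regression with random design. Their models have a strongly localized basis and
dimension up to $n/(\ln n)^2$. We give a short proof of these theorems from the
normal equations and Freedman's martingale inequality. It needs neither
Talagrand-type inequalities nor consistency in sup-norm, and it uses the basis
only through a bound on the sum of its squares. The theorems therefore extend,
with smaller error terms, to all localized bases and to trigonometric models.
\end{abstract}

\noindent\textit{Key words and phrases---}Model selection, minimal penalty,
cross-validation, random design, Gram matrix, Freedman's inequality.

\tableofcontents

\section*{Introduction}

Our aim is to prove, briefly and from scratch, the main results of Navarro and
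Saumard \cite{NS}. These are the validity of the slope heuristics (their
Theorems 3.1 and 3.2) and the oracle inequalities for $V$-fold procedures (their
Theorems 4.1 and 4.2). The four theorems carry the same numbers below.

The slope heuristics goes back to Birg\'e and Massart \cite{BM07} and is
surveyed in \cite{Arl19}. With random design and heteroscedastic noise, it was
justified for histograms by Arlot and Massart \cite{AM} and for piecewise
polynomials by Saumard \cite{Sau13}. For histograms, Arlot \cite{Arl08} showed
that $V$-fold penalization, which is related to Burman's bias correction
\cite{Bur}, is asymptotically optimal even when $V$ is fixed. The paper \cite{NS}
carried both results over to strongly localized bases, a class that contains
compactly supported wavelets.

The proof in \cite{NS} has four layers. The least-squares estimator is first
shown to be consistent in sup-norm. This is a hypothesis of the excess risk
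bounds of \cite{Sau12}, which compare local suprema of an empirical process by
means of the inequalities of Bousquet and Klein--Rio. Those bounds enter the
model selection theorems of \cite{Sau13}. Finally, a hold-out lemma, also from
\cite{Sau13}, handles the validation blocks. Saumard later found lighter
empirical process arguments for the concentration of the true excess risk, on
Fourier models \cite{Sau18} and on bounded subsets of linear models \cite{Sau17}.
They stop at dimension $\sqrt n/\ln n$, so they do not reach the large models on
which the minimal penalty is detected.

We start instead from the explicit solution of the least-squares problem. The
comparison of the empirical and true quadratic norms was used for model selection
by Baraud \cite{Bar}. Cohen, Davenport and Leviatan \cite{CDL} and Hsu, Kakade and
Zhang \cite{HKZ} combined the normal equations with matrix concentration to bound
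the risk from above, under the same condition on the basis as ours. We take that
step from them. The theorems of \cite{NS} ask for more: two-sided estimates, with
the exact constant, of the true, training and validation errors. Our
contributions are as follows.

\begin{itemize}
\item We reduce all three errors to one statistic, the squared norm of a sum of
independent vectors. For the validation error this is done by polarization, so
no hold-out lemma is needed. Scalar products between blocks play a similar role
in density estimation \cite{AL}.

\item We prove two-sided concentration of this statistic in a few lines, by
stopping a martingale. The device of applying Freedman's inequality to a squared
norm for as long as it stays small is borrowed from Dani, Hayes and Kakade
\cite{DHK}.

\item We deduce the four theorems from one expansion that holds for small and
large models alike. The final comparison of criteria is the usual one
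\cite{AM,Sau13}. The only result quoted without proof is Freedman's inequality.
We use its matrix form, but under the hypotheses of \cite{NS} the scalar form is
enough (Remark \ref{rem:scalar}).

\item We remove the restriction $D_m\ll n^{1/3}$ that \cite{NS} meets for bases
that are localized but not strongly localized. We also recover the two
fixed-model theorems of \cite{NS}.
\end{itemize}

Three details in the printed statements of \cite[Theorems 3.1 and 3.2]{NS} have
to be corrected. Remark \ref{rem:corr} lists them and shows that each correction
is necessary.

Sections \ref{sec:frame} and \ref{sec:bases} fix the notation and the class of
models. The model selection theorems are stated in Sections \ref{sec:slope} and
\ref{sec:VF}, and the fixed-model estimate behind them in Section
\ref{sec:conc}. Section \ref{sec:proofs} contains the proofs, and the Appendix
the two martingale inequalities that they use.

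\section{Statistical framework}\label{sec:frame}

The data $(X_i,Y_i)$, $i\in[n]=\{1,\dots,n\}$, are independent copies of a pair
$(X,Y)\in\mathcal X\times\R$ with law $P$, and
\[
Y=s_*(X)+\sigma(X)\varepsilon,\qquad
\E[\varepsilon\mid X]=0,\quad \E[\varepsilon^2\mid X]=1 .
\]
Let $\|\cdot\|_2$ be the norm of $L_2(P^X)$, where $P^X$ is the law of $X$. Put
$\ell(s,t)=\|s-t\|_2^2$ and $\gamma(s)(x,y)=(y-s(x))^2$. A \emph{model} $m$ is a
linear subspace of $L_2(P^X)$ of finite dimension $D_m\ge1$, and $s_m$ is the
orthogonal projection of $s_*$ onto it.

For a set $T\subset[n]$ with $n_T\geq 1$ elements, $P_T$ is the empirical measure
of the data indexed by $T$, and $\hs_m^{\,T}$ is any minimizer of $P_T\gamma(s)$
over $s\in m$. When $T=[n]$ we write $P_n$ and $\hs_m$. The loss splits as
\[
\ell(s_*,\hs_m^{\,T})=\ell(s_*,s_m)+\ell(s_m,\hs_m^{\,T}).
\]
The \emph{true} and \emph{empirical excess risks} on $m$ are
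\[
\ell(s_m,\hs_m)=P\big(\gamma(\hs_m)-\gamma(s_m)\big),\qquad
\lemp(\hs_m,s_m)=P_n\big(\gamma(s_m)-\gamma(\hs_m)\big).
\]
Given a finite collection $\M_n$ of models, a possibly random penalty
$\pen:\M_n\to\R_+$ selects
\[
\hm\in\arg\min_{m\in\M_n}\{P_n\gamma(\hs_m)+\pen(m)\}.
\]
An \emph{oracle} $m_*$ is a minimizer of $\ell(s_*,\hs_m)$ over $\M_n$. We write
$|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the associated operator norm.

\section{Strongly localized bases and their envelope}\label{sec:bases}

\subsection{Definitions}

Let $\varphi=(\varphi_1,\dots,\varphi_{D_m})^\top$ be an orthonormal basis of $m$.
Following \cite{NS}, it is \emph{strongly localized} under the next condition.

\begin{description}
\item[(Aslb)] There are constants $r_m,A_c>0$, a partition $\Pi_1,\dots,\Pi_{b_m}$
of $[D_m]$ and weights $0<A_1\le\dots\le A_{b_m}$ with
$\sum_i\sqrt{A_i}\le r_m\sqrt{D_m}$, such that for all $i,j$ and all $k\in\Pi_i$:
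$\|\varphi_k\|_\infty\le r_m\sqrt{A_i}$, and the support of $\varphi_k$ meets that
of $\varphi_l$ for at most $A_c(A_jA_i^{-1}\vee1)$ indices $l\in\Pi_j$.
\end{description}

We shall only need the following classical envelope condition \cite{BM98}, called
bounded leverage in \cite{HKZ}.

\begin{description}
\item[(Aenv)] There is $K$ such that $|\varphi(x)|^2\le KD_m$ for all $x\in\mathcal X$.
\end{description}

Integrating shows that $K\ge1$. By the Cauchy--Schwarz inequality, (\textbf{Aenv})
is equivalent to $\|s\|_\infty^2\le KD_m\|s\|_2^2$ for all $s\in m$, so it does not
depend on the basis.

\begin{prpstn}\label{prop:env}
\textup{(\textbf{Aslb})} implies \textup{(\textbf{Aenv})} with $K=A_cr_m^4$.
\end{prpstn}

\subsection{Examples}

Proposition \ref{prop:env} covers the histograms, piecewise polynomials and
wavelets treated in \cite{NS}. A localized basis in the sense of \cite{BM98}
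satisfies $\sum_k|\varphi_k|\le r_\varphi\sqrt{D_m}$, hence (\textbf{Aenv}) with
$K=r_\varphi^2$. If $P^X$ has a density at least $c>0$ on $[0,1]$, the
trigonometric polynomials up to any given degree satisfy (\textbf{Aenv}) with
$K=1/c$.

\section{The slope heuristics}\label{sec:slope}

\subsection{Principles}

Set $\pen_{\min}(m)=\E[\lemp(\hs_m,s_m)]$. The heuristics makes two predictions
\cite{BM07,AM}. A penalty below $\pen_{\min}$ selects a very large model, whose
loss is far above that of the oracle. The penalty $2\pen_{\min}$ is
asymptotically optimal.

\subsection{Assumptions and comments}

We denote by (\textbf{SA}) the following list, in which all constants are
positive and do not depend on $n$ or on $m\in\M_n$.

\begin{description}
\item[(P1)] $\card(\M_n)\le c_\M n^{\alpha_\M}$.
\item[(Auenv)] Every model satisfies (\textbf{Aenv}) with the same $K$.
\item[(P2)] $D_m\le A_+n(\ln n)^{-2}$.
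\item[(P3)] For some $a\in(0,1)$ there are $m_0,m_1\in\M_n$ with
$n^a\le D_{m_0}\le c_{\rm rich}n^a$ and $D_{m_1}\ge A_{\rm rich}n(\ln n)^{-2}$.
\item[(Ab)] $|Y|\le A$ a.s.\ and $\|s_m\|_\infty\le A$.
\item[(An)] $\sigma(X)\ge\sigma_{\min}$ a.s.
\item[(Ap$_u$)] $\ell(s_*,s_m)\le C_+D_m^{-\beta_+}$.
\end{description}

The assumptions of \cite{NS} are stronger. They ask for (\textbf{Aslb}) with
uniform constants, for $b_m^2A_{b_m}\le A_+n(\ln n)^{-2}$, and for $a=1/2$. In
\cite{Sau13} the choice is $a=1/(1+\beta_+)$. To treat both values we set
\[
\kappa=\min\{a\beta_+,\,1-a\}.
\]
Thus $\kappa=\beta_+/(1+\beta_+)$ when $a=1/(1+\beta_+)$.

\subsection{Statement of the theorems}

\begin{thrm}\label{thm:min}
Assume \textup{(\textbf{SA})}. Let $A_{\pen}\in[0,1)$, and suppose that
$\pen(m_1)\le A_{\pen}\pen_{\min}(m_1)$ with probability at least $1-A_pn^{-2}$.
There are $L>0$ and $n_0$, depending only on \textup{(\textbf{SA})} and $A_{\pen}$,
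such that for $n\ge n_0$, with probability at least $1-(A_p+1)n^{-2}$,
\[
D_{\hm}\ge\frac{Ln}{(\ln n)^2}\qquad\text{and}\qquad
\ell(s_*,\hs_{\hm})\ge\frac{n^\kappa}{(\ln n)^3}\inf_{m\in\M_n}\ell(s_*,\hs_m).
\]
\end{thrm}

Call a model \emph{large} if $D_m\ge A_+(\ln n)^3$, and \emph{small} otherwise.

\begin{thrm}\label{thm:opt}
Assume \textup{(\textbf{SA})}. Let $\delta\in[0,1)$ and $\eta,A_r>0$. Suppose that,
with probability at least $1-A_pn^{-2}$,
\begin{align}
|\pen(m)-2\pen_{\min}(m)|&\le\delta\big(\ell(s_*,s_m)+\pen_{\min}(m)\big)
&&\text{for all large }m,\label{eq:penlarge}\\
\pen(m)&\le A_r\Big(\frac{\ell(s_*,s_m)}{(\ln n)^2}+\frac{(\ln n)^3}{n}\Big)
&&\text{for all small }m.\label{eq:pensmall}
\end{align}
There are $L=L((\mathbf{SA}),A_r)$ and $n_0=n_0((\mathbf{SA}),\delta,\eta)$ such that
for $n\ge n_0$, with probability at least $1-(A_p+1)n^{-2}$, we have
$D_{\hm}\le n^{\eta+1-\kappa}$ and
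\begin{equation}\label{eq:oracle}
\ell(s_*,\hs_{\hm})\le
\Big(\frac{1+\delta}{1-\delta}+\frac{L}{(1-\delta)^2\sqrt{\ln n}}\Big)
\inf_{m\in\M_n}\ell(s_*,\hs_m)+\frac{L}{1-\delta}\,\frac{(\ln n)^3}{n}.
\end{equation}
Suppose also that $\ell(s_*,s_m)\ge C_-D_m^{-\beta_-}$ for all $m$, with
$C_-,\beta_->0$, and let $n_0$ depend on these two constants. Then, on the same
event, $\hm$ is large and the last term of \eqref{eq:oracle} can be deleted.
\end{thrm}

The corresponding error in the leading constant of \cite{NS} is $(\ln n)^{-1/4}$.
Both theorems are proved in Section \ref{sec:pfslope}.

\begin{rmrk}\label{rem:corr}
We depart from the printed statements of \cite{NS} at three points. In the
examples, $X$ is uniform on $[0,1]$, $Y$ is an independent symmetric sign, the
models are regular histograms, and $A_+=1$. Then $s_*=s_m=0$, so that
(\textbf{Ap}$_u$) holds for every $\beta_+$.

(i) In \cite{NS}, $a=1/2$ is paired with the exponent $\beta_+/(1+\beta_+)$ in
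place of $\kappa$. That exponent belongs to the choice of $a$ made in
\cite{Sau13}. Indeed, take $\M_n=\{m_0,m_1\}$ with $D_{m_0}=\lceil\sqrt n\rceil$.
Then $D_{\hm}\ge\sqrt n$, and by Corollary \ref{cor:conc} the ratio of the two
losses is at most $\sqrt n$ with high probability. So for $\beta_+>1$ the printed
exponent fails in both theorems. Inequality \eqref{eq:oracle} does not involve
$\kappa$ and is not affected.

(ii) In \cite{NS}, condition \eqref{eq:pensmall} reads as if it bore on the large
models. For large $n$ it would then contradict \eqref{eq:penlarge} at $m_1$. We
impose it on the small models, which is how \cite{NS} applies it.

(iii) In \cite{NS}, the constant in the last term of \eqref{eq:oracle} is said not
to depend on $\delta$, but the factor $(1-\delta)^{-1}$ is needed. Fix
$\delta\in[1/2,1)$ and add to the collection in (i) two models, of dimensions $1$
and $\lceil(\ln n)^3/(2-2\delta)\rceil$. Give the first one the penalty
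$(\ln n)^3/n$, and every other model the penalty $(2-\delta)\pen_{\min}(m)$. By
Lemma \ref{lem:exp}, the criterion minus $P_n\gamma(s_*)$ is equivalent to
$(\ln n)^3/n$ for the first model and to $(1-\delta)D_m/n$ for the others. The
second model is therefore selected. Its loss is equivalent to
$(\ln n)^3/((2-2\delta)n)$, while that of the oracle is $o((\ln n)^3/n)$.
\end{rmrk}

\section{$V$-fold model selection}\label{sec:VF}

As in \cite{NS}, let $B_1,\dots,B_V$ be a fixed partition of $[n]$ into blocks of
size $n/V$. Write $P_n^{(j)}=P_{B_j}$, $P_n^{(-j)}=P_{B_j^c}$ and
$\hs_m^{(-j)}=\hs_m^{\,B_j^c}$.

\subsection{Classical $V$-fold cross-validation}

Let $\hm_{\rm VFCV}$ minimize over $\M_n$ the criterion
$\crit_{\rm VFCV}(m)=V^{-1}\sum_{j=1}^VP_n^{(j)}\gamma(\hs_m^{(-j)})$.

\begin{thrm}\label{thm:VFCV}
Assume \textup{(\textbf{SA})} and $2\le V\le r$. There are $L$ and $n_0$, depending
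only on \textup{(\textbf{SA})} and $r$, such that for $n\ge n_0$, with probability at
least $1-2n^{-2}$,
\[
\ell(s_*,\hs_{\hm_{\rm VFCV}})\le\Big(1+\frac{L}{\sqrt{\ln n}}\Big)
\inf_{m\in\M_n}\ell(s_*,\hs_m^{(-1)})+L\frac{(\ln n)^{3/2}}{n}.
\]
\end{thrm}

\subsection{$V$-fold penalization}

Let $\hm_{\rm penVF}$ minimize $P_n\gamma(\hs_m)+\pen_{\rm VF}(m)$ over $\M_n$,
where
\[
\pen_{\rm VF}(m)=\frac{V-1}{V}\sum_{j=1}^V\big(P_n-P_n^{(-j)}\big)\gamma(\hs_m^{(-j)})
\]
is the penalty of Arlot \cite{Arl08}.

\begin{thrm}\label{thm:penVF}
Assume \textup{(\textbf{SA})} and $2\le V\le r$. There are $L$ and $n_0$, depending
only on \textup{(\textbf{SA})} and $r$, such that for $n\ge n_0$, with probability at
least $1-2n^{-2}$,
\[
\ell(s_*,\hs_{\hm_{\rm penVF}})\le\Big(1+\frac{L}{\sqrt{\ln n}}\Big)
\inf_{m\in\M_n}\ell(s_*,\hs_m)+L\frac{(\ln n)^{3/2}}{n}.
\]
\end{thrm}

In \cite{NS} the remainder of both theorems is $(\ln n)^3/n$. The proofs, in
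Section \ref{sec:pfVF}, use neither (\textbf{P3}) nor (\textbf{Ap}$_u$).

\section{Excess risks' concentration}\label{sec:conc}

Fix a model $m$. Since $s_m$ is a projection, the vector $(Y-s_m(X))\varphi(X)$ is
centered. Put
\[
\C_m=\E\big[(Y-s_m(X))^2|\varphi(X)|^2\big]
=\sum_{k=1}^{D_m}\var\big((Y-s_m(X))\varphi_k(X)\big).
\]
As $\E|\varphi(X)|^2=D_m$, assumptions (\textbf{An}) and (\textbf{Ab}) give,
respectively, the two bounds
\begin{equation}\label{eq:Cm}
\sigma_{\min}^2D_m\le\C_m\le4A^2D_m .
\end{equation}
All the model selection results follow from the next estimate.

\begin{thrm}\label{thm:fixed}
Let $m$ satisfy \textup{(\textbf{Aenv})}, \textup{(\textbf{P2})} and
\textup{(\textbf{Ab})}, and let $\alpha>0$, $r\ge1$. Let $T\subset[n]$ be such that
$T=[n]$ or $n_T\wedge n_{T^c}\ge n/r$. Set
\[
\rho_m=\sqrt{\frac{D_m\ln n}{n}},\qquad
\Delta_m=\frac{\sqrt{D_m\ln n}+\ln n+\rho_mD_m}{n}.
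\]
There is $L=L(A,K,r,\alpha)$ such that for $n\ge n_0(A_+,K,r,\alpha)$, with
probability at least $1-n^{-\alpha}$, each of
\[
\ell(s_m,\hs_m^{\,T}),\qquad
P_T\big(\gamma(s_m)-\gamma(\hs_m^{\,T})\big),\qquad
P_{T^c}\big(\gamma(\hs_m^{\,T})-\gamma(s_m)\big)
\]
is within $L\Delta_m$ of $\C_m/n_T$. (The third is omitted if $T=[n]$.) Moreover,
$|\pen_{\min}(m)-\C_m/n|\le L\Delta_m$.
\end{thrm}

\begin{crllr}\label{cor:conc}
Suppose in addition that \textup{(\textbf{An})} holds and that $D_m\ge\ln n$. There
is $L_0=L_0(A,K,\sigma_{\min},\alpha)$ such that for $n\ge n_0$, with probability at
least $1-n^{-\alpha}$, both $\ell(s_m,\hs_m)$ and $\lemp(\hs_m,s_m)$ are within
$\varepsilon_n^2\,\C_m/n$ of $\C_m/n$, where
\[
\varepsilon_n=L_0\max\Big\{\Big(\frac{\ln n}{D_m}\Big)^{1/4},
\Big(\frac{D_m\ln n}{n}\Big)^{1/4}\Big\}.
\]
\end{crllr}

This contains \cite[Theorem 5.2]{NS}. There $D_m\ge A_-(\ln n)^2$, so that
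$\varepsilon_n\to0$, and the relative error for the true excess risk is
$\varepsilon_n$ rather than $\varepsilon_n^2$.

The remaining theorem of \cite{NS}, their Theorem 5.1, is the only one for which
we use the full strength of (\textbf{Aslb}). It plays no part in our other proofs
and is included for completeness. Here, and through $K$ above, we let the
constants depend on $A_c$.

\begin{prpstn}\label{prop:sup}
Let $m$ satisfy \textup{(\textbf{Aslb})}, \textup{(\textbf{Ab})} and
$D_m\vee b_m^2A_{b_m}\le A_+n(\ln n)^{-2}$, and let $\alpha>0$. There is
$L=L(A,A_c,r_m,\alpha)$ such that for $n\ge n_0(A_+,A_c,r_m,\alpha)$, with
probability at least $1-n^{-\alpha}$, $\|\hs_m-s_m\|_\infty\le L\rho_m$.
\end{prpstn}

\section{Proofs}\label{sec:proofs}

Throughout, $n\ge n_0$. The constant $L$ may change from line to line. It depends,
as do the constants implied by $O(\cdot)$, only on the parameters allowed in the
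statement being proved.

\subsection{Proofs related to Section \ref{sec:bases}}\label{sec:pfbases}

\begin{proof}[Proof of Proposition \ref{prop:env}]
By the support condition with $j=i$, at most $A_c$ of the functions $\varphi_k$,
$k\in\Pi_i$, are nonzero at any given point $x$. Hence
\[
|\varphi(x)|^2\le A_cr_m^2\sum_iA_i\le A_cr_m^2\Big(\sum_i\sqrt{A_i}\Big)^2
\le A_cr_m^4D_m.\qedhere
\]
\end{proof}

\subsection{Proofs related to the slope heuristics}\label{sec:pfslope}

This subsection and the next rely on Theorem \ref{thm:fixed}, which is proved
independently in Section \ref{sec:pfconc}. Set
\[
\theta=\frac1{\sqrt{\ln n}},\quad \tau=\frac{(\ln n)^2}{n},\quad
u_m=\ell(s_*,s_m),\quad v_m=\frac{\C_m}{n},\quad R_m=u_m+v_m+\tau,
\]
and $\ell_m=\ell(s_*,\hs_m)$. We write $U_m\approx U_m'$ when
$U_m-U_m'=O(\theta R_m)$ uniformly over $\M_n$. By (\textbf{P2}) we have
$\rho_m=O(\theta)$, so \eqref{eq:Cm} gives
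\begin{equation}\label{eq:Delta}
\Delta_m=\theta\sqrt{\tau D_m/n}+\theta^2\tau+\rho_mD_m/n\approx0 .
\end{equation}

\begin{lmm}\label{lem:exp}
Under \textup{(\textbf{SA})}, on an event $\Omega_n$ of probability at least
$1-n^{-2}$, all $m\in\M_n$ satisfy
\[
\ell_m\approx u_m+v_m,\qquad
P_n\big(\gamma(s_m)-\gamma(s_*)\big)\approx u_m,\qquad
\lemp(\hs_m,s_m)\approx v_m\approx\pen_{\min}(m).
\]
\end{lmm}

\begin{proof}
Take $\alpha=\alpha_\M+3$. The first and third claims follow from Theorem
\ref{thm:fixed} with $T=[n]$ and from \eqref{eq:Delta}. For the second, the
function $g=\gamma(s_m)-\gamma(s_*)=(s_*-s_m)(2y-s_m-s_*)$ satisfies $|g|\le8A^2$,
$Pg=u_m$ and $Pg^2\le16A^2u_m$. Lemma \ref{lem:freedman} with $d=1$ and
$x=\alpha\ln n$ gives $P_ng-u_m=O(\theta\sqrt{\tau u_m}+\theta^2\tau)\approx0$. The
exceptional events have total probability at most
$3\card(\M_n)n^{-\alpha}\le n^{-2}$.
\end{proof}

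The selected model minimizes $c(m)=P_n(\gamma(\hs_m)-\gamma(s_*))+\pen(m)$. On
$\Omega_n$, whatever the penalty,
\begin{equation}\label{eq:crit}
c(m)\approx u_m-v_m+\pen(m).
\end{equation}
Also $\ell_{m_0}=O(R_{m_0})=O(n^{-\kappa})$, by (\textbf{P3}), (\textbf{Ap}$_u$) and
\eqref{eq:Cm}. In the next two proofs we work on the intersection of $\Omega_n$
with the event on which the penalty satisfies its hypothesis.

\begin{proof}[Proof of Theorem \ref{thm:min}]
Since $\pen\ge0$, \eqref{eq:crit} gives $c(\hm)\ge-2v_{\hm}-\tau$. On the other
hand, $v_{m_1}\ge\sigma_{\min}^2A_{\rm rich}(\ln n)^{-2}$, whereas $u_{m_1}+\tau$ is
bounded by a negative power of $n$. Hence
$c(m_1)\le-(1-A_{\pen}-o(1))v_{m_1}$. From $c(\hm)\le c(m_1)$ we get
\[
v_{\hm}\ge\tfrac13(1-A_{\pen})\,v_{m_1}
\ge\tfrac13(1-A_{\pen})\,\sigma_{\min}^2A_{\rm rich}(\ln n)^{-2}.
\]
Both claims follow, because $D_{\hm}\ge nv_{\hm}/(4A^2)$,
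$\ell_{\hm}\ge v_{\hm}/2$ and $\ell_{m_*}\le\ell_{m_0}=O(n^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Put $\zeta=(\ln n)^3/n$. Below, $L_1$ is a fixed, large enough constant that
depends only on (\textbf{SA}), and $L_2=L_1+A_r$. If $m$ is large, then
$\tau=O(v_m)$, so $\ell_m=(1+O(\theta))(u_m+v_m)$. By \eqref{eq:crit} and
\eqref{eq:penlarge},
\begin{equation}\label{eq:large}
|c(m)-\ell_m|\le(\delta+L_1\theta)\ell_m .
\end{equation}
If $m$ is small, then $v_m+\tau=O(\zeta)$. As $u_m\le\ell_m$ and $\pen\ge0$,
\eqref{eq:crit} and \eqref{eq:pensmall} give
\begin{equation}\label{eq:small}
-L_1(\theta\ell_m+\zeta)\le c(m)-\ell_m\le L_2(\theta\ell_m+\zeta).
\end{equation}
Therefore $c(\hm)\le c(m_*)$ implies
\[
(1-\delta-L_1\theta)\,\ell_{\hm}\le(1+\delta+L_2\theta)\,\ell_{m_*}+2L_2\zeta,
\]
and the term in $\zeta$ is absent if $\hm$ and $m_*$ are both large. Once
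$L_1\theta\le(1-\delta)/2$, this gives \eqref{eq:oracle} with $L=4L_2$, since
\[
\frac{1+\delta+L_2\theta}{1-\delta-L_1\theta}-\frac{1+\delta}{1-\delta}
=\frac{(1-\delta)L_2\theta+(1+\delta)L_1\theta}{(1-\delta)(1-\delta-L_1\theta)}
\le\frac{4L_2\theta}{(1-\delta)^2}.
\]

The model $m_0$ is large, so $c(\hm)\le c(m_0)\le2\ell_{m_0}=O(n^{-\kappa})$. If
$\hm$ is large, then \eqref{eq:large} yields
$D_{\hm}=O(n\ell_{\hm})=O(n^{1-\kappa}/(1-\delta))$. If it is small, then
$D_{\hm}=O((\ln n)^3)$. In both cases $D_{\hm}\le n^{\eta+1-\kappa}$.

Finally, under the lower bound on the bias, every small model has
$\ell_m\ge C_-(A_+(\ln n)^3)^{-\beta_-}$. Hence $\ell_m>\ell_{m_0}$, and
$c(m)>c(m_0)$ by \eqref{eq:small}. So $m_*$ and $\hm$ are both large.
\end{proof}

\subsection{Proofs related to $V$-fold procedures}\label{sec:pfVF}

Put $f_j=\gamma(\hs_m^{(-j)})-\gamma(s_m)$ and $v_m'=\frac{V}{V-1}v_m$. Apply Theorem
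\ref{thm:fixed} with $\alpha=\alpha_\M+3$ to every $m$ and every $T=B_j^c$. By
\eqref{eq:Delta}, with probability at least $1-2n^{-2}$, the event $\Omega_n$ holds
and, for all $m$ and $j$,
\begin{equation}\label{eq:folds}
\ell(s_m,\hs_m^{(-j)})\approx v_m',\qquad
P_n^{(-j)}f_j\approx-v_m',\qquad P_n^{(j)}f_j\approx v_m'.
\end{equation}
Note that $P_n$ is the average over $j$ of the $P_n^{(j)}$, and also of the
$P_n^{(-j)}$.

\begin{proof}[Proof of Theorem \ref{thm:VFCV}]
Let $R_m'=u_m+v_m'+\tau\ge R_m$. By Lemma \ref{lem:exp} and \eqref{eq:folds},
\[
\crit_{\rm VFCV}(m)-P_n\gamma(s_*)+\tau
=P_n\big(\gamma(s_m)-\gamma(s_*)\big)+\frac1V\sum_jP_n^{(j)}f_j+\tau
=(1+O(\theta))R_m',
\]
and likewise $\ell(s_*,\hs_m^{(-1)})+\tau=(1+O(\theta))R_m'$. Thus, for
$\hm=\hm_{\rm VFCV}$ and every $m$,
\[
\ell_{\hm}+\tau\le(1+O(\theta))R_{\hm}'\le(1+O(\theta))R_m'
\le(1+O(\theta))\big(\ell(s_*,\hs_m^{(-1)})+\tau\big).
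\]
Subtract $\tau$ and use $\theta\tau=(\ln n)^{3/2}/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:penVF}]
The signed measures $P_n-P_n^{(-j)}=V^{-1}(P_n^{(j)}-P_n^{(-j)})$ sum to zero. So,
by \eqref{eq:folds},
\[
\pen_{\rm VF}(m)=\frac{V-1}{V^2}\sum_j\big(P_n^{(j)}-P_n^{(-j)}\big)f_j
\approx\frac{V-1}{V}\,2v_m'=2v_m .
\]
With this penalty, \eqref{eq:crit} gives $c(m)+\tau=(1+O(\theta))R_m$, and the same
holds for $\ell_m+\tau$. Hence
$\ell_{\hm_{\rm penVF}}+\tau\le(1+O(\theta))(\ell_{m_*}+\tau)$, and we conclude as
above.
\end{proof}

\subsection{Proofs related to Section \ref{sec:conc}}\label{sec:pfconc}

Write $D=D_m$. For a nonempty set $B\subset[n]$, define
\[
G_B=\frac1{n_B}\sum_{i\in B}\varphi(X_i)\varphi(X_i)^\top,\qquad
z_B=\frac1{n_B}\sum_{i\in B}(Y_i-s_m(X_i))\varphi(X_i).
\]
For $s=s_m+\langle\beta,\varphi\rangle$, expanding the square gives
\begin{equation}\label{eq:quad}
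\ell(s_m,s)=|\beta|^2,\qquad
P_B\big(\gamma(s)-\gamma(s_m)\big)=\langle\beta,G_B\beta\rangle-2\langle\beta,z_B\rangle .
\end{equation}
In particular $\hs_m^{\,T}=s_m+\langle\hb,\varphi\rangle$, where $\hb$ solves the
normal equations $G_T\hb=z_T$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Take $x=(\alpha+2)\ln n$, so that $Dx\le n$ by (\textbf{P2}). Let $B$ be any nonempty
set among $T$, $T^c$ and $[n]$.

The matrices $\varphi(X_i)\varphi(X_i)^\top-I$ are independent and centered, with
norm at most $KD$. Their second moment is
$\E[|\varphi(X)|^2\varphi(X)\varphi(X)^\top]-I\preceq KD\,I$. We apply Lemma
\ref{lem:freedman} to their sum over $B$, with $h=KD$ and $w=nKD$. The vectors
$W_i=(Y_i-s_m(X_i))\varphi(X_i)/(2A\sqrt K)$, $i\in B$, satisfy the hypotheses of
Lemma \ref{lem:norm}, by (\textbf{Ab}), (\textbf{Aenv}) and orthonormality. Since
$n_B\ge n/r$, the two lemmas give
\begin{equation}\label{eq:two}
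\|G_B-I\|=O(\rho_m),\qquad |z_B|^2=\frac{\C_m}{n_B}+O(\Delta_m)
\end{equation}
for all these $B$, outside an event of probability at most
$3(2D+2)e^{-x}\le n^{-\alpha}$.

Assume \eqref{eq:two}. As $\rho_m\to0$, we have $\|G_T-I\|\le1/2$, whence
$|\hb-z_T|=O(\rho_m|z_T|)$. Moreover $|z_B|^2=O((D+\ln n)/n)$. Replacing $\hb$ by
$z_T$ and $G_B$ by $I$ in \eqref{eq:quad} therefore costs
$O(\rho_m(D+\ln n)/n)=O(\Delta_m)$:
\[
\ell(s_m,\hs_m^{\,T})=|z_T|^2+O(\Delta_m),\qquad
P_B\big(\gamma(\hs_m^{\,T})-\gamma(s_m)\big)=|z_T|^2-2\langle z_T,z_B\rangle+O(\Delta_m).
\]
With $B=T$ and \eqref{eq:two}, this proves the first two claims. The third follows
with $B=T^c$, because $nz_{[n]}=n_Tz_T+n_{T^c}z_{T^c}$ and so
\begin{align*}
2n_Tn_{T^c}\langle z_T,z_{T^c}\rangle
&=n^2|z_{[n]}|^2-n_T^2|z_T|^2-n_{T^c}^2|z_{T^c}|^2\\
&=(n-n_T-n_{T^c})\,\C_m+O(n^2\Delta_m)=O(n^2\Delta_m).
\end{align*}

For the expectation, use the second claim with $T=[n]$ and $\alpha=1$. We always
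have $0\le\lemp(\hs_m,s_m)\le P_n\gamma(s_m)\le4A^2$ and $0\le\C_m/n\le4A^2$. So the
exceptional event contributes at most $4A^2/n=O(\Delta_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
Take $T=[n]$. When $D\ge\ln n$, \eqref{eq:Cm} gives
$n\Delta_m/\C_m\le3\sigma_{\min}^{-2}\max\{\sqrt{(\ln n)/D},\rho_m\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sup}]
The weighted norm and the entrywise bounds below are those of \cite{NS}; we apply
them directly to the normal equations. Let $H=G_{[n]}-I$, $z=z_{[n]}$,
$t=\sqrt{(\ln n)/n}$ and $|\beta|_*=\sum_i\sqrt{A_i}\max_{k\in\Pi_i}|\beta_k|$.

For $k\in\Pi_i$ and $l\in\Pi_j$, the variables $(Y-s_m(X))\varphi_k(X)$ and
$\varphi_k(X)\varphi_l(X)/\sqrt{A_i\wedge A_j}$ have second moment $O(1)$ and are
bounded by $O(\sqrt{A_{b_m}})$. Apply Lemma \ref{lem:freedman} with $d=1$ and
$x=(\alpha+3)\ln n$, and note that $A_{b_m}x\le n$. With probability at least
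$1-n^{-\alpha}$, we get $|z_k|\le Lt$ and $|H_{kl}|\le Lt\sqrt{A_i\wedge A_j}$ for all
$k,l$. Also $H_{kl}=0$ when the supports are disjoint. Since
$\sqrt{A_i}\,(A_jA_i^{-1}\vee1)\sqrt{A_i\wedge A_j}=\sqrt{A_i\vee A_j}\sqrt{A_j}$, every
$\beta$ satisfies
\begin{equation}\label{eq:H}
|H\beta|_*\le Lt\sum_{i,j}\sqrt{A_i\vee A_j}\sqrt{A_j}\max_{l\in\Pi_j}|\beta_l|
\le Lt\,b_m\sqrt{A_{b_m}}\,|\beta|_*\le L\sqrt{\frac{A_+}{\ln n}}\,|\beta|_* .
\end{equation}
Thus $\hb=z-H\hb$ gives $|\hb|_*\le2|z|_*\le Lt\sqrt D$. By the overlap bound in
Section \ref{sec:pfbases}, $\|\hs_m-s_m\|_\infty\le A_cr_m|\hb|_*$.
\end{proof}

\begin{rmrk}\label{rem:scalar}
Applied to the eigenvectors of the symmetric matrix $H$, \eqref{eq:H} gives
$\|H\|=O(\theta)$. The same argument works on any subsample of size at least $n/r$.
The proof of Theorem \ref{thm:fixed} then goes through with $\theta$ in place of
$\rho_m$, which is all that \eqref{eq:Delta} needs. Under the hypotheses of
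\cite{NS}, the four model selection theorems therefore require Lemma
\ref{lem:freedman} only for $d=1$.
\end{rmrk}

\appendix
\section{Appendix: two martingale inequalities}

The first lemma is due to Freedman \cite{Fre} for $d=1$ and to Tropp
\cite[Theorem 1.2]{Tro} in general. For independent increments it is Bernstein's
inequality. We write $\E_{k-1}$ for the conditional expectation given the past.

\begin{lmm}\label{lem:freedman}
Let $(M_k)_{0\le k\le N}$ be a martingale of symmetric $d\times d$ matrices with
$M_0=0$ and increments $\xi_k$. Suppose that $\|\xi_k\|\le h$ and
$\|\sum_k\E_{k-1}\xi_k^2\|\le w$ almost surely. Then
$\mathbb P(\|M_N\|\ge t)\le2d\exp\big(-t^2/(2w+2ht/3)\big)$ for all $t>0$. In
particular, for all $x>0$,
\[
\mathbb P\big(\|M_N\|>\sqrt{2wx}+hx\big)\le2de^{-x}.
\]
\end{lmm}

\begin{lmm}\label{lem:norm}
Let $W_1,\dots,W_N$ be i.i.d.\ centered random vectors in $\R^D$ such that
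$|W_1|^2\le D$ a.s.\ and $\E\langle u,W_1\rangle^2\le|u|^2$ for all $u\in\R^D$. Let
$x\ge1$ and $n\ge N\vee Dx$. Then, with probability at least $1-2e^{-x}$,
\[
\Big|\,|W_1+\dots+W_N|^2-N\,\E|W_1|^2\Big|\le t:=n\big(8\sqrt{Dx}+64x\big).
\]
\end{lmm}

\begin{proof}
Let $S_k=W_1+\dots+W_k$, $\mu=\E|W_1|^2\le D$ and $q=nD+t$. Then
$M_k=|S_k|^2-k\mu$ is a martingale, with increments
\[
\xi_k=2\langle S_{k-1},W_k\rangle+\big(|W_k|^2-\mu\big).
\]
The last bracket has absolute value at most $D\le\sqrt q$. Let $\nu$ be the first
$k$ such that $|M_k|>t$, with $\nu=\infty$ if there is none. For $k\le\nu$ we have
$|S_{k-1}|^2\le q$, hence $|\xi_k|\le3\sqrt{qD}$ and $\E_{k-1}\xi_k^2\le9q$. Apply
Lemma \ref{lem:freedman} with $d=1$ to the martingale stopped at $\nu$. With
probability at least $1-2e^{-x}$,
\[
|M_{N\wedge\nu}|\le3\sqrt{2nqx}+3x\sqrt{qD}\le8\sqrt{nqx}\le t .
\]
The second inequality uses $Dx\le n$, and the third holds because
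\[
t^2=8n\sqrt{Dx}\,t+64nxt\ge64nx(nD+t).
\]
By the definition of $\nu$, the bound $|M_{N\wedge\nu}|\le t$ forces $\nu>N$. Hence
$|M_N|\le t$.
\end{proof}

\end{document}
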